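\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gBF}{\mathfrak{BF}_{\gr}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
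\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Determinants and graded classification]{Determinants and graded classification of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a nontrivial free abelian group of finite rank, $E$ a finite graph and $\omega\colon E^1\to G$ a weight whose covering graph is strongly connected. We classify the $G$-graded Leavitt path algebras $L_\omega(E)$ over a field of characteristic zero, among graphs for which the integer $\det(I-A_E)$ is nonzero and has a given sign. The pointed graded Bowen-Franks module and the weighted determinant $\det(I-A_\omega)\in\Z[G]$ form a complete invariant for graded isomorphism. The determinant is not detected by graded bivariant $K$-theory, and over no field can it be omitted. For example, in characteristic zero the Leavitt algebra $L_2$ has infinitely many $\Z$-gradings with vanishing graded $K$-theory, no two of which are graded Morita equivalent.
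\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\ell$ and a nontrivial free abelian group $G$ of finite rank, written multiplicatively. A \emph{weighted graph} is a finite directed graph $E$ together with a function $\omega\colon E^1\to G$. The weight induces a $G$-grading on the Leavitt path $\ell$-algebra $L(E)$; we denote the graded algebra by $L_\omega(E)$. Let $A_\omega$ be the matrix over $\Z[G]$ whose $(v,w)$ entry is the sum of the weights of the edges from $v$ to $w$. The augmentation sends it to the adjacency matrix $A_E$. If $E$ has no sinks, put
\begin{equation}\label{intro:inv}
\gBF(E,\omega)=\coker(I-A_\omega^t),\qquad \Delta(E,\omega)=\det(I-A_\omega)\in\Z[G].
\end{equation}
The module $\gBF(E,\omega)$ is the graded Grothendieck group of $L_\omega(E)$, and is pointed by the class $[1]_E=\sum_v[v]$. The \emph{covering graph} $\widetilde E$ has vertex set $E^0\times G$ and an edge from $(s(e),g)$ to $(r(e),g\omega(e))$ for all $e\in E^1$ and $g\in G$. We call $(E,\omega)$ \emph{transitive} if $\widetilde E$ is strongly connected. In that case the component of $L_\omega(E)$ of trivial degree is purely infinite simple.

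Arnone and Corti\~nas \cite[Section 11]{ac} identified $L_\omega(E)$ with the cone of $I-A_\omega^t$ in graded bivariant $K$-theory. Their purpose was to approach graded classification, which for the standard $\Z$-grading is the subject of Hazrat's conjecture \cite{hazrat}. For that grading, Arnone \cite{arnone} classified the algebras of primitive graphs up to graded homotopy. Bilich and Dor-On \cite{bd} showed that graded Morita equivalence amounts to strong shift equivalence, which disproves the conjecture.

The standard grading is never transitive. For transitive weights the natural model is instead the Kirchberg-Phillips theorem. In the ungraded setting, Abrams, Louly, Pardo and Smith \cite{alps} proved that two purely infinite simple Leavitt path algebras of finite graphs are isomorphic if they have isomorphic pointed $K_0$-groups and the same $\det(I-A_E)$. The algebraic Kirchberg-Phillips question asks whether the hypothesis on the determinant is needed; see \cite[Section 5]{ch}. There the determinant adds only a sign to $K_0$. In the graded setting $\gBF(E,\omega)$ determines $\Delta(E,\omega)$ up to a unit $\pm g$ with $g\in G$. We show that in characteristic zero $g$ is an invariant of the graded algebra and that, apart from the sign, there are no others. The following is Theorem \ref{thm:main}.

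\begin{thm}\label{intro:main}
Assume that $\ell$ has characteristic zero. Let $(E,\omega)$ and $(F,\nu)$ be transitive weighted graphs with $\det(I-A_E)\det(I-A_F)>0$. The following are equivalent.
\begin{itemize}
\item[(i)] The graded algebras $L_\omega(E)$ and $L_\nu(F)$ are isomorphic.
\item[(ii)] There is a $\Z[G]$-module isomorphism $\gBF(E,\omega)\to\gBF(F,\nu)$ sending $[1]_E$ to $[1]_F$, and $\Delta(E,\omega)=\Delta(F,\nu)$.
\end{itemize}
Likewise, the algebras are graded Morita equivalent if and only if the modules are isomorphic and the determinants are equal.
\end{thm}

The implication (ii)$\Rightarrow$(i) holds over any field (Theorem \ref{thm:suff}). The converse rests on the next result, which needs neither transitivity nor a condition on signs. Call a finite graph \emph{expanding} if, for some $N$, each vertex emits at least two paths of length $N$. Transitive weighted graphs are expanding. We prove the following as Theorem \ref{thm:nec}.

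\begin{thm}\label{intro:nec}
Let $(E,\omega)$ and $(F,\nu)$ be expanding weighted graphs such that $L_\omega(E)$ and $L_\nu(F)$ are graded Morita equivalent. If $\ell$ has characteristic zero, then $\Delta(E,\omega)=\pm\Delta(F,\nu)$. If $\ell$ has characteristic $p>0$, then $\Delta(E,\omega)=\pm g^p\Delta(F,\nu)$ for some $g\in G$.
\end{thm}

Hence the graded analogue of the Kirchberg-Phillips question has a negative answer over every field. In characteristic zero we determine exactly how it fails: under the hypotheses of Theorem \ref{intro:main}, the graded Morita classes with a given Bowen-Franks module are parametrized by $G$, and they are all isomorphic in graded bivariant $K$-theory (Corollary \ref{coro:torsor}). Example \ref{ex:l2} exhibits infinitely many inequivalent gradings of this kind on the Leavitt algebra $L_2$, all with zero Bowen-Franks module.

Two limitations should be stated. The sign in Theorem \ref{intro:nec} is not determined here, so we do not settle the ungraded Kirchberg-Phillips question. In positive characteristic we detect $g$ only modulo $p$-th powers.

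The paper is arranged in the following way. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:cartan} we prove a trace identity for derivations of finite dimensional algebras of finite global dimension, and deduce that in characteristic zero their graded Cartan determinants are $\pm1$. For positive gradings this goes back to Wilson \cite{wilson}; here the degrees may have both signs. The proof combines Lenzing's trace argument \cite{lenzing} with the symmetry of iterated traces studied by Ben-Zvi and Nadler \cite{bzn} and by Campbell and Ponto \cite{cp}. Section \ref{sec:bound} shows that an isomorphism of Leavitt path algebras moves the path algebra only by a bounded amount. In Section \ref{sec:nec} we use this to compare the two graphs through finite dimensional algebras, which proves Theorem \ref{intro:nec}. Finite dimensional algebras also mediate between the graphs in \cite{bd}; ours are made regular by a construction of Iyama \cite{iyama}. Section \ref{sec:moves} realizes elementary matrix equivalences by graph moves. This follows the approach of Franks \cite{franks}, which Boyle and Sullivan \cite{bs} extended to weights in a finite group. Section \ref{sec:classif} contains the classification and the examples.

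\section{Preliminaries on graphs, modules and gradings}\label{sec:prelim}

Algebras are unital, and modules are right modules unless otherwise stated. The algebra $L(E)$ is generated by the vertices, which are orthogonal idempotents with sum $1$, and by elements $e,e^*$ for $e\in E^1$. The remaining relations are
\[
s(e)e=e=er(e),\quad r(e)e^*=e^*=e^*s(e),\quad e^*f=\delta_{e,f}r(e),\quad v=\sum_{s(e)=v}ee^*,
\]
the last being imposed when $v$ is not a sink. Omitting the last relation gives the Cohn algebra $C(E)$. In $L_\omega(E)$ the elements $v$, $e$ and $e^*$ have degrees $1$, $\omega(e)$ and $\omega(e)^{-1}$. A general reference is \cite{lpabook}.

Put $\Lambda=\Z[G]$, and let $\Lambda_+\subset\Lambda$ consist of the elements with nonnegative coefficients. The units of $\Lambda$ are the elements $\pm g$. We write $x\mapsto\bar x$ for the involution of $\Lambda$ that inverts the elements of $G$. For a graded module $M$, let $gM$ be $M$ with all degrees multiplied by $g$. For a finite dimensional graded space $X$, put $\ch X=\sum_g(\dim X_g)g$.

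Regard the elements of $\Lambda^{E^0}$ as row vectors. Write $p_v$ for the basis vectors and $a_v$ for the rows of $A_\omega$. An element $\sum_i g_ip_{v_i}\in\Lambda_+^{E^0}$ determines the graded projective module $\bigoplus_i g_i(v_iL_\omega(E))$. This identifies the monoid of isomorphism classes of finitely generated graded projective modules with the quotient of $\Lambda_+^{E^0}$ by the $G$-invariant congruence generated by the relations
\begin{equation}\label{eq:rel}
p_v=a_v\qquad(v\text{ not a sink}).
\end{equation}
This is \cite[Theorem 3.5]{amp} applied to $\widetilde E$; see \cite[Section 5]{ahls}.

A \emph{graded Morita equivalence} is one given by an invertible graded bimodule on which $\ell$ acts centrally. Let $E'$ be obtained from $E$ by \emph{adding a source}, that is, a vertex $w$ that receives no edges and has $a_w\neq0$. Then $L_\omega(E)$ is the full corner of $L_{\omega'}(E')$ cut down by $1-w$. The algebra $L_{\omega'}(E')$ is the graded endomorphism algebra of the sum of $L_\omega(E)$ and the projective module determined by $a_w$. Adding a source preserves $\Delta$ and the property of being expanding.

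\begin{lem}\label{lem:source}
If $L_\omega(E)$ and $L_\nu(F)$ are graded Morita equivalent, then they become graded isomorphic after adding a suitable source to each graph.
\end{lem}
\begin{proof}
Let $P$ be the image of $L_\omega(E)$ under the equivalence. Since $P$ is a generator, some sum $P\oplus g_1P\oplus\dots\oplus g_mP$ with $m\ge1$ is isomorphic to $L_\nu(F)\oplus P'$ with $P'\neq0$. Take graded endomorphism algebras.
\end{proof}

Let $B$ be a finite dimensional $G$-graded algebra over an algebraically closed field. Its radical is a graded ideal, its simple modules admit gradings which are unique up to shift, and its primitive idempotents may be chosen homogeneous; see \cite{gg} for $G=\Z$, to which the general case reduces. Choose orthogonal homogeneous primitive idempotents $e_1,\dots,e_n$, one for each simple module, and put
\[
c(B)=\det(\ch e_iBe_j)\in\Lambda.
\]
This does not depend on the choices. If $B$ has finite global dimension, then the classes of the $e_iB$ form a $\Lambda$-basis of the Grothendieck group of finite dimensional graded modules, so $c(B)$ is a unit.

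\section{Derivations and graded Cartan determinants}\label{sec:cartan}

In this section $k$ is an algebraically closed field and $B$ is a basic finite dimensional $k$-algebra of finite global dimension. Let $e_1,\dots,e_n$ be a complete set of orthogonal primitive idempotents and $K$ their linear span. By \cite[1.5]{happel}, the minimal projective bimodule resolution $\epsilon\colon P\to B$ is finite. Write
\[
P=B\otimes_KV\otimes_KB,\qquad V=\bigoplus_{q\ge0}V_q,\qquad V_0=K.
\]
Tensoring $P$ with the simple modules shows that the matrix $D_{ij}=\sum_q(-1)^q\dim e_iV_qe_j$ is inverse to the Cartan matrix $(\dim e_iBe_j)$.

\begin{thm}\label{thm:div}
Let $\theta$ be a derivation of $B$ that vanishes on $K$. Then the element
\[
m(\theta)=\sum_{i,j}D_{ji}\tr(\theta\mid e_iBe_j)
\]
of $k$ is zero.
\end{thm}

The proof requires some preparation. Signs follow the Koszul rule, brackets are graded commutators, and $\str$ is the supertrace. For a bimodule $M$ put $M_\natural=M/[M,B]$. The complex $H=P_\natural=V\otimes_{K\otimes K}B$ is finite dimensional, and $H_0=\bigoplus_ie_iBe_i$ contains $K$.

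Let $M$ and $N$ be two copies of $P$, and regard a bimodule endomorphism $T$ of $P\otimes_BP$, of any degree, as a map $M\otimes_BN\to N\otimes_BM$. Let $N^\vee$ be the dual of $N$ as a right module. Define $T'\in\End(H)$ as the composite
\[
M_\natural\to(M\otimes_BN\otimes_BN^\vee)_\natural\xrightarrow{T\otimes1}(N\otimes_BM\otimes_BN^\vee)_\natural\cong(N^\vee\otimes_BN\otimes_BM)_\natural\to M_\natural,
\]
where the outer maps are coevaluation and evaluation. Exchanging left and right, and using the dual of $M$ as a left module, we obtain $T''\in\End(N_\natural)=\End(H)$. Both $T\mapsto T'$ and $T\mapsto T''$ are chain maps. By the triangle identities and by naturality, for every bimodule endomorphism $f$ of $P$ we have
\begin{equation}\label{eq:natural}
1'=1''=1,\qquad (T(f\otimes1))'=T'f_\natural,\qquad (T(1\otimes f))''=T''f_\natural.
\end{equation}

We also need these maps in coordinates. Choose bases of $B$ and $V$ that are compatible with the idempotents and the degrees, the first containing the $e_i$. Write $x^*$ for the dual basis vectors. For $T$ of degree zero, write its value on an element of $V\otimes_KB\otimes_KV$ as $\sum a\otimes w'\otimes b\otimes v'\otimes c$. Then
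\begin{align}
T'(v\otimes x)&=\sum_{y\otimes w}(-1)^{|w|+|v||w|}\sum y^*(a)\,w^*(w')\;v'\otimes cb,\label{eq:T1}\\
T''(x\otimes w)&=\sum_{v\otimes y}(-1)^{|v|+|v||w|}\sum y^*(c)\,v^*(v')\;ba\otimes w'.\label{eq:T2}
\end{align}
In \eqref{eq:T1}, $y\otimes w$ runs over the basis of $B\otimes_KV$ and $T$ is evaluated at $v\otimes xy\otimes w$. In \eqref{eq:T2}, $v\otimes y$ runs over the basis of $V\otimes_KB$ and $T$ is evaluated at $v\otimes yx\otimes w$.

\begin{lem}\label{lem:flip}
For $T$ of degree zero, both $\str T'$ and $\str T''$ equal
\[
\Tr T:=\sum_{v\otimes x\otimes w}(-1)^{|v|+|w|+|v||w|}\sum v^*(v')\,w^*(w')\,x^*(cba),
\]
where $v\otimes x\otimes w$ runs over the basis of $V\otimes_KB\otimes_KV$ and $T$ is evaluated at $v\otimes x\otimes w$. In particular $\Tr[d,U]=0$ for every $U$ of degree one.
\end{lem}
\begin{proof}
By linearity we may assume that $T(v\otimes x\otimes w)=\xi(x)\,a\otimes w'\otimes b\otimes v'\otimes c$ for one pair of basis vectors $v,w$ and a linear form $\xi$, and that $T$ vanishes for the other pairs. The three expressions have the common factor $(-1)^{|v|+|w|+|v||w|}v^*(v')w^*(w')$. The remaining factors are
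\[
\sum_{x,y}\xi(xy)y^*(a)x^*(cb),\qquad \sum_{x,y}\xi(yx)y^*(c)x^*(ba),\qquad \sum_x\xi(x)x^*(cba),
\]
and each equals $\xi(cba)$. Finally $\Tr[d,U]=\str[d,U']=0$.
\end{proof}

\begin{lem}\label{lem:R}
There is a chain endomorphism $R$ of $P\otimes_BP$, homotopic to the identity, with the following properties.
\begin{itemize}
\item[(i)] It vanishes on $P_q\otimes_BP$ for $q>0$. For $x\in e_iB$ and $w\in Ve_j$, the component of $R(e_i\otimes x\otimes w)$ in $P\otimes_BP_0$ is $x\otimes w\otimes e_j\otimes e_j\otimes e_j$.
\item[(ii)] We have $R''=1$, and $R'$ is the projection $\pi$ of $H$ onto $K$ along $dH_1\oplus H_{>0}$.
\end{itemize}
In particular $H$ has homology only in degree zero.
\end{lem}
\begin{proof}
We construct a chain map of bimodules $\delta\colon P\to P\otimes_BP$ whose component in $P\otimes_BP_0$ sends each generator $w\in Ve_j$ to $\delta_0(w)=w\otimes e_j\otimes e_j\otimes e_j$. Such a map satisfies $(1\otimes\epsilon)\delta=1$. Suppose $\delta$ is defined in degrees below $|w|$. Then $\delta(dw)-d\delta_0(w)$ is a cycle of the acyclic complex $P\otimes_B\ker\epsilon$, so it is the boundary of some element $z$ of that complex. The component of $z$ in $P\otimes_BP_0$ lies in the image of $1\otimes d$, and can be removed by subtracting a boundary. Cut down $z$ by the idempotents of $w$, and set $\delta(w)=\delta_0(w)+z$.

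Put $R=\delta(\epsilon\otimes1)$. It satisfies (i). It lifts the identity of $B$ to the projective resolution $P\otimes_BP$, so it is homotopic to the identity. In \eqref{eq:T1} and \eqref{eq:T2} only the component described in (i) contributes. It follows that $R''=1$, and that $R'$ vanishes on $H_{>0}$ and has image in $K$. Since $R'$ is a chain map homotopic to the identity, the homology of $H$ is concentrated in degree zero and is spanned by $K$. The map $K\to H_0/dH_1=B_\natural$ is injective, as one sees by passing to $B/\rad B$. Hence $R'=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $\vartheta$ be the endomorphism of $P\otimes_BP=B\otimes_KV\otimes_KB\otimes_KV\otimes_KB$ that applies $\theta$ to the middle factor. Let $\vartheta_H$ be the endomorphism of $H$ that applies $\theta$ to the factor $B$. If $dv=\sum p\otimes v'\otimes q$, put
\[
\lambda(v)=\sum\theta(p)\otimes v'\otimes q,\qquad \rho(v)=\sum p\otimes v'\otimes\theta(q).
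\]
These define bimodule endomorphisms of $P$ of degree $-1$. They are the commutators with $d$ of $\theta\otimes1\otimes1$ and $1\otimes1\otimes\theta$, so they are chain maps. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
[d,\vartheta]=-(\rho\otimes1+1\otimes\lambda),\qquad [d,\vartheta_H]=-(\rho+\lambda)_\natural.
\end{equation}
From the formula of Lemma \ref{lem:flip} and from Lemma \ref{lem:R}(i) we read off
\[
\Tr\vartheta=\Tr(R\vartheta)=\str\vartheta_H=m(\theta).
\]

Choose $U$ with $[d,U]=1-R$, and put $h=U'$, so that $[d,h]=1-\pi$. Apply $\Tr$ to $[d,U\vartheta]$. By \eqref{eq:leibniz}, \eqref{eq:natural} and Lemma \ref{lem:flip},
\[
0=\Tr((1-R)\vartheta)+\str(h\rho_\natural)+\str(U''\lambda_\natural).
\]
The first term is zero. Since $R''=1$, the map $U''$ is a chain endomorphism of $H$ of degree one. It is nullhomotopic, because $H$ has homology only in degree zero. Hence $U''\lambda_\natural$ is a commutator with $d$, and the third term is zero too. Thus $\str(h\rho_\natural)=0$.

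The same argument for $B^{\mathrm{op}}$ gives a map $\tilde h$ with $[d,\tilde h]=1-\pi$ and $\str(\tilde h\lambda_\natural)=0$. The chain map $h-\tilde h$ has degree one, so it is nullhomotopic, and $\str(h\lambda_\natural)=0$ as well. Since $\vartheta_H\pi=0$, we conclude from \eqref{eq:leibniz} that
\[
0=\str[d,h\vartheta_H]=\str((1-\pi)\vartheta_H)+\str(h(\rho+\lambda)_\natural)=m(\theta).\qedhere
\]
\end{proof}

\begin{coro}\label{coro:cartan}
Let $B$ be a finite dimensional $G$-graded algebra of finite global dimension over an algebraically closed field $k$. Then $c(B)=\pm1$ if $k$ has characteristic zero, and $c(B)=\pm g^p$ for some $g\in G$ if $k$ has characteristic $p>0$.
\end{coro}
\begin{proof}
We may assume that $B$ is basic. Write $c(B)=\pm g$, and let $\varphi\colon G\to(k,+)$ be a homomorphism. Its additive extension $\partial\colon\Lambda\to k$ is a derivation at the augmentation. The formula $\theta(x)=\varphi(|x|)x$ defines a derivation of $B$ that vanishes on $K$, and $\partial(\ch e_iBe_j)=\tr(\theta\mid e_iBe_j)$. Jacobi's formula for the derivative of a determinant gives $\varphi(g)=m(\theta)=0$. As $\varphi$ is arbitrary and $G$ is free abelian, the corollary follows.
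\end{proof}

\section{Isomorphisms and path algebras}\label{sec:bound}

Let $E$ and $F$ be expanding graphs, and suppose given an isomorphism of $\ell$-algebras $L(E)\cong L(F)$. We use it to identify both with one algebra $L$. Let $R,S\subset L$ be the path algebras of $E$ and $F$, and let $\fm\subset R$ and $\fn\subset S$ be the ideals generated by the edges. Gradings play no role in this section.

Since $E$ has no sinks, $1=\sum_{|\gamma|=j}\gamma\gamma^*$ for every $j$, where $\gamma$ runs over the paths of $E$. Thus $\fm^jL=L$, and each $x\in L$ satisfies $x\fm^j\subset R$ for large $j$. Moreover $L$ is the increasing union of the projective left $R$-modules $\bigoplus_{|\gamma|=j}R\gamma^*$, so it is flat as a left $R$-module. The same holds for $S$.

A module is \emph{locally finite} if it is a sum of finite dimensional submodules. The next lemma is close to results of Lewin \cite{lewin} and of Ara and Brustenga \cite{ab}; we include a proof.

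\begin{lem}\label{lem:locfin}
An $L$-module is locally finite over $R$ if and only if it is a sum of quotients of finitely presented $L$-modules of finite length. Consequently it is locally finite over $R$ if and only if it is locally finite over $S$.
\end{lem}
\begin{proof}
Let $Z$ be a finite dimensional $R$-module. The $L$-module $Z\otimes_RL$ is finitely presented. Each of its elements $y$ equals $\sum_{|\gamma|=j}y\gamma\gamma^*$, and $y\gamma\in Z\otimes1$ for large $j$. So every submodule is generated by its intersection with $Z\otimes1$, and $Z\otimes_RL$ has finite length. It is the union of the finite dimensional $R$-submodules $\sum_{|\gamma|\le j}Z\otimes\gamma^*$. Every $L$-module that is locally finite over $R$ is a sum of quotients of such modules. It remains to show that every finitely presented $L$-module $Y$ of finite length has this form.

Replacing each relation $x$ by the relations $x\gamma$ with $|\gamma|$ large, we write $Y=Z\otimes_RL$, where $Z=R^m/W$ and $W$ is finitely generated. Order the standard basis of paths of $R^m$ by length, and then lexicographically. After splitting the generators of $W$ according to their terminal vertices and reducing them by one another, we may assume that no leading path is an initial segment of another. Then the leading paths of the nonzero elements of $W$ are exactly the extensions of those of the generators.

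Let $j$ exceed the lengths of the latter. If every path of length $j$ extends one of them, then $Z$ is finite dimensional. Otherwise $\gamma R\cap W=0$ for some path $\gamma$ of length $j$, and by flatness $Y$ contains a copy of $r(\gamma)L$. This is impossible. Indeed $vL=\bigoplus_{s(\alpha)=v,\,|\alpha|=i}\alpha L$ for every $i$, and the number of summands is unbounded because $E$ is expanding.
\end{proof}

\begin{prop}\label{prop:bound}
We have $R\fn^j\subset S$ for some $j$.
\end{prop}
\begin{proof}
Call a subspace of $S$ \emph{open} if it contains a power of $\fn$. For every $x\in L$ and every open subspace $U$ there is an open subspace $U'$ with $xU'\subset U$.

We first construct an action of the Cohn algebra. Choose $j$ so that $U_v=v\fn^j$ is contained in $S$ for all $v\in E^0$. The map
\[
\mu_v\colon\bigoplus_{s(e)=v}r(e)L\to vL,\qquad (x_e)\mapsto\sum ex_e,
\]
is bijective. For large $i$ it sends $\bigoplus r(e)\fn^i$ onto $\sum e\fn^i\subset U_v$. This image has finite codimension in $U_v$, since it contains $v\fn^{i'}$ as soon as $e^*\fn^{i'}\subset\fn^i$ for all $e$. The integer
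\[
\iota_v=\codim\Big(\sum_{s(e)=v}e\fn^i\subset U_v\Big)-\sum_{s(e)=v}\codim\big(r(e)\fn^i\subset U_{r(e)}\big)
\]
does not depend on $i$.

The space $U_v$ is infinite dimensional, and $\bigcap_iv\fn^i=0$. So for any vector $z$ of nonnegative integers we can replace each $U_v$ by a subspace of codimension $z_v$ that still contains some $v\fn^i$. This adds $(A_E-I)z$ to the vector $(\iota_v)$. Take for $z$ a large multiple of $(I+A_E+\dots+A_E^{N-1})\mathbf 1$, where $\mathbf 1$ is the vector of ones and $N$ is as in the definition of an expanding graph. Then all $\iota_v$ become nonnegative.

Consequently there are injective linear maps $\bigoplus_{s(e)=v}U_{r(e)}\to U_v$ that agree with $\mu_v$ on $\bigoplus r(e)\fn^i$ for large $i$. Their components, together with those of chosen left inverses, define an action $x\mapsto T_x$ of $C(E)$ on the open subspace $U=\bigoplus_vU_v$. Each $T_x$ agrees, on some open subspace, with left multiplication by the image of $x$ in $L$.

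Let $X$ be the right $C(E)$-module of those linear forms on $U$ that vanish on an open subspace. It is the union of the finite dimensional spaces $X_i=(\fn^i)^\perp$, defined for large $i$. Put $q=1-\sum_eee^*\in C(E)$. Since $qe=0$ for every edge $e$, the submodule $X'=XqC(E)$ is the sum of the spaces $Xq\gamma^*$, and is locally finite over $R$.

The quotient $X/X'$ is an $L$-module. Lift each vertex and each edge of $F$ to an element $f\in C(E)$. For large $i$ the operator $T_f$ agrees on $\fn^i$ with left multiplication by an element of $S$. So it preserves $\fn^i$, and $X_if\subset X_i$. Thus $X/X'$ is locally finite over $S$, and by Lemma \ref{lem:locfin} it is locally finite over $R$. As $R$ is finitely generated, $X$ is locally finite over $R$.

Finally choose $i$ so that the operators $T_v$ and $T_e$, for $v\in E^0$ and $e\in E^1$, agree with left multiplication on $\fn^i$. The space $X_iR$ is finite dimensional, so it is contained in some $X_j$. This means that $T_\gamma\fn^j\subset\fn^i$ for every path $\gamma$ of $E$. By induction on $|\gamma|$, the operator $T_\gamma$ agrees with left multiplication by $\gamma$ on $\fn^j$. Hence $R\fn^j\subset\fn^i$.
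\end{proof}

\section{Invariance of the determinant}\label{sec:nec}

We keep the notation of Section \ref{sec:bound}. We now assume that $\ell$ is algebraically closed and that the identification is one of graded algebras, $L=L_\omega(E)=L_\nu(F)$. By Proposition \ref{prop:bound} and its counterpart with the graphs exchanged, for large $j$ we have
\[
P:=R\fn^j\subset\fn,\qquad Q:=S\fm^j\subset\fm.
\]
The products $PQ\subset\fm$ and $J:=QP\subset\fn$ are graded ideals of $R$ and $S$.

An \emph{$R$-lattice} is a graded right ideal $X\subset R$ with $XL=L$, or equivalently one that contains a power of $\fm$. We define $S$-lattices similarly. Thus $Q$ and $PQ$ are $R$-lattices, while $P$ and $J$ are $S$-lattices. An $R$-lattice $X$ is finitely generated and projective, because $R$ is hereditary. By flatness $X\otimes_RL=L$. So a dual basis of $X$ consists of elements $x_i\in X$ and $x_i'\in L$ with
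\begin{equation}\label{eq:dual}
x_i'X\subset R,\qquad \sum_ix_ix_i'=1.
\end{equation}
It follows that multiplication $X\otimes_RW\to XW$ is bijective for every left $R$-submodule $W\subset L$.

\begin{defn}
A \emph{pair} $\bx=(X,Y)$ consists of an $R$-lattice $X$ and an $S$-lattice $Y$ such that $XP\subset Y$ and $YQ\subset X$. For pairs $\bx$ and $\bx'=(X',Y')$, put
\[
\Hom(\bx',\bx)=\{z\in L: zX'\subset X,\ zY'\subset Y\}.
\]
Composition is multiplication in $L$.
\end{defn}

Consider the pairs $\br=(R,P)$ and $\by_0=(Q,S)$. We have $\Hom(\br,\bx)=X$ and $\Hom(\by_0,\bx)=Y$. By \eqref{eq:dual}, the sums of morphisms that factor through $\br$ form the subspace
\[
X\cdot\Hom(\bx',\br)=\{z\in\Hom(\bx',\bx):zY'\subset XP\}.
\]
Hence the quotient of $\Hom(\bx',\bx)$ by this subspace embeds in the finite dimensional space $\Hom_\ell(Y'/X'P,Y/XP)$. The same holds for $\by_0$, with the two components of a pair exchanged.

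We define pairs $\by_i=(Q,N_i)$ recursively, starting from $N_0=S$. Let $\mathfrak j_i\subset\End(\by_i)$ be the preimage of the radical of the finite dimensional quotient just described, and put
\[
N_{i+1}=J+\mathfrak j_iN_i.
\]
By Nakayama's lemma the $N_i$ decrease strictly until $N_m=J$ for some $m\geq1$. Let
\[
\Gamma=\End(\br\oplus\by_0\oplus\dots\oplus\by_{m-1}),
\]
a graded algebra of matrices over $L$. Let $e_1$ and $e_2$ be the idempotents of $\br$ and $\by_0$, so that $e_1\Gamma e_1=R$ and $e_2\Gamma e_2=S$. Put $B_i=\Gamma/\Gamma e_i\Gamma$ for $i=1,2$. Both $B_i$ are finite dimensional graded algebras.

The right $e_i\Gamma e_i$-module $\Gamma e_i$ is a finite sum of lattices. Therefore $\Gamma e_i\otimes_{e_i\Gamma e_i}e_i\Gamma\to\Gamma e_i\Gamma$ is bijective, and $\Gamma e_i\Gamma$ is a finitely generated projective right $\Gamma$-module. Since it is an idempotent ideal, $B_i\otimes^{\mathbf L}_\Gamma B_i=B_i$, and so
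\begin{equation}\label{eq:ext}
\Ext^*_{B_i}(Z,Z')=\Ext^*_\Gamma(Z,Z')\qquad\text{for $B_i$-modules $Z,Z'$.}
\end{equation}

The following is Iyama's argument \cite{iyama}, in the form given by Ringel \cite{ringel}.

\begin{lem}\label{lem:iyama}
The algebra $B_1$ has finite global dimension.
\end{lem}
\begin{proof}
Let $\varepsilon_i\in B_1$ be the idempotent of $\by_i$, put $\varepsilon_m=0$, and write $\bar N_i=N_i/J$. The algebra $B_1$ acts faithfully on the left of $\bigoplus_{i<m}\bar N_i$. The inclusion $\by_{i+1}\to\by_i$ identifies $\varepsilon_{i+1}B_1$ with the submodule of $\varepsilon_iB_1$ consisting of the maps with image in $\bar N_{i+1}$. This submodule is stable under left multiplication by $\varepsilon_iB_1\varepsilon_i$. The quotient $\Theta_i$ has projective dimension at most one. By construction $\bar N_j=\varepsilon_jB_1\varepsilon_i\bar N_i$ for $j\ge i$.

Define the \emph{level} of a simple module $Z$ as the largest $i$ with $Z\varepsilon_i\neq0$. Let $Z$ have level $i$, and choose a primitive idempotent $f\in\varepsilon_iB_1\varepsilon_i$ with $Zf\ne0$. The summand $f\Theta_i$ of $\Theta_i$ is nonzero, since otherwise $f$ would factor through $\by_{i+1}$. So it is a quotient of $fB_1$ with top $Z$. If $j\geq i$ and $z\in f(\rad B_1)\varepsilon_j$, then
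\[
z\bar N_j=z\varepsilon_jB_1\varepsilon_i\bar N_i\subset\rad(\varepsilon_iB_1\varepsilon_i)\bar N_i=\bar N_{i+1},
\]
so $z$ vanishes in $\Theta_i$. Hence all composition factors of $\rad(f\Theta_i)$ have level less than $i$. By induction on the level, every simple module has finite projective dimension.
\end{proof}

\begin{prop}\label{prop:euler}
The algebra $B_2$ has finite global dimension, and
\[
\overline{\Delta(E,\omega)}\,c(B_1)=\overline{\Delta(F,\nu)}\,c(B_2).
\]
\end{prop}
\begin{proof}
Let $\cT$ be the category of finite dimensional graded $\Gamma$-modules $Z$ such that $Ze_1$ is annihilated by a power of $\fm$. It is equivalent to ask that $Ze_2$ be annihilated by a power of $\fn$. Indeed the powers of $PQ$ and of $QP$ are cofinal with those of $\fm$ and $\fn$, and $(QP)^{i+1}=Q(PQ)^iP$, and symmetrically. Thus $\cT$ contains the finite dimensional graded modules over both $B_1$ and $B_2$.

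For $v\in E^0$ define $Z_v$ by the exact sequence
\begin{equation}\label{eq:Zv}
0\to\bigoplus_{s(e)=v}\omega(e)\big(r(e)e_1\Gamma\big)\to ve_1\Gamma\to Z_v\to0,
\end{equation}
in which the first map is left multiplication by the edges. Using $1=\sum ee^*$, we see that $\fm\Hom(\bx,\br)$ consists of the $z$ with $zX\subset\fm$ and $zY\subset\fm P$. So $\Hom(\bx,\br)/\fm\Hom(\bx,\br)$ embeds in
\[
\Hom_R(X,R/\fm)\oplus\Hom_S(Y,P/\fm P).
\]
This space is finite dimensional, because $\fm P$ is an $S$-lattice. Hence $Z_v$ is finite dimensional. Since $Z_ve_1$ is the simple $R$-module at $v$, the module $Z_v$ lies in $\cT$ and has exactly one composition factor not annihilated by $e_1$. Up to shift, these factors and the simple $B_1$-modules are all the simple objects of $\cT$.

It follows that $K_0(\cT)$ is a free $\Lambda$-module, with a basis formed by the $Z_v$ and any basis of the Grothendieck group of graded $B_1$-modules. By \eqref{eq:Zv} and Lemma \ref{lem:iyama}, every object of $\cT$ has a finite resolution by finitely generated graded projective $\Gamma$-modules. In view of \eqref{eq:ext}, $B_2$ has finite global dimension.

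Consider the sesquilinear form
\[
\chi(Z,Z')=\sum_i(-1)^i\ch\Ext^i_\Gamma(Z,Z')
\]
on $K_0(\cT)$. Its Gram determinant is independent of the basis, because $u\bar u=1$ for every unit $u$ of $\Lambda$. By \eqref{eq:Zv} we have $\chi(Z_v,Z')=0$ whenever $Z'e_1=0$, and the matrix $(\chi(Z_v,Z_w))$ is $\overline{I-A_\omega}$. By \eqref{eq:ext}, the Gram determinant of $\chi$ on the indecomposable projective $B_1$-modules is $c(B_1)$. So the Gram determinant of $\chi$ is $\overline{\Delta(E,\omega)}\,c(B_1)$. The same computation with $e_2$ in place of $e_1$ gives $\overline{\Delta(F,\nu)}\,c(B_2)$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $\ell$ be any field, and let $(E,\omega)$ and $(F,\nu)$ be expanding weighted graphs such that $L_\omega(E)$ and $L_\nu(F)$ are graded Morita equivalent. Then $\Delta(E,\omega)=\pm g\Delta(F,\nu)$, where $g=1$ if $\ell$ has characteristic zero, and $g$ is a $p$-th power in $G$ if $\ell$ has characteristic $p>0$.
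\end{thm}
\begin{proof}
By Lemma \ref{lem:source} we may assume that the algebras are graded isomorphic. Extend scalars to an algebraic closure, and combine Proposition \ref{prop:euler} with Corollary \ref{coro:cartan}.
\end{proof}

\begin{rem}
The theorem fails for graphs that are not expanding. A single loop gives the same graded algebra with weight $g$ as with weight $g^{-1}$, and $1-g=-g(1-g^{-1})$.
\end{rem}

\section{Graph moves and elementary equivalence}\label{sec:moves}

In this section $\ell$ is an arbitrary field. We identify weighted graphs without sinks with square matrices $A$ over $\Lambda_+$ without zero rows. For any $N\in M_n(\Lambda)$ put $\cok N=\Lambda^n/\Lambda^nN$; the Bowen-Franks module of $A$ is $\cok(A-I)$. An isomorphism between the Bowen-Franks modules of two weighted graphs is \emph{realizable} if it is induced by a graded Morita equivalence. Realizable isomorphisms are closed under composition and inversion. We write $E_{ij}(x)$ for the elementary matrices.

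We use two moves. One is adding or deleting a source. The other is the following \emph{row move}: replace a row $a_i$ by an element $a_i'\in\Lambda_+^n$ that is congruent to it modulo the relations \eqref{eq:rel} at the vertices other than $i$.

\begin{lem}\label{lem:row}
A row move changes neither $\cok(A-I)$ nor $\det(I-A)$. The two Leavitt path algebras are graded isomorphic, by an isomorphism that fixes the vertices.
\end{lem}
\begin{proof}
The $i$-th row of $I-A$ changes by a linear combination of the other rows, which proves the first assertion. Let $L'$ be the algebra of the graph obtained by deleting the edges emitted by $i$. By their defining relations, the two algebras are obtained from $L'$ by adjoining a universal homogeneous isomorphism, in the sense of Bergman \cite{bergman}, from $iL'$ to the projective modules determined by $a_i$ and by $a_i'$. These two graded $L'$-modules are isomorphic.
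\end{proof}

\begin{defn}
The $i$-th row of a square matrix over $\Lambda$ is \emph{rich} if all its entries are nonzero elements of $\Lambda_+$, and the support of its $i$-th entry generates $G$ as a monoid.
\end{defn}

Suppose that the $i$-th row $m_i$ of $A-I$ is rich. The relation at $i$ reads $p_i=p_i+m_i$, and it implies
\begin{equation}\label{eq:absorb}
p_i\equiv p_i+ym_i\qquad\text{for all }y\in\Lambda_+.
\end{equation}
Indeed the elements $g$ such that $p_i\equiv gp_i+c$ for some $c\in\Lambda_+^n$ form a submonoid of $G$. It contains the support of the $i$-th entry of $m_i$, so it is $G$. For such $g$ and $c$ we have $p_i\equiv gp_i+gm_i+c\equiv p_i+gm_i$.

\begin{lem}\label{lem:rich}
Let $A$ be a square matrix over $\Lambda_+$, and put $M=A-I$.
\begin{itemize}
\item[(i)] Suppose that the row $m_i$ is rich and that every vertex has a path to $i$. Then adding $ym_i$ to another row, with $y\in\Lambda_+$, is a row move.
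\item[(ii)] Suppose that all rows of $M$ are rich. Then for $i\neq j$ and $g\in G$, the isomorphism $\cok M\to\cok ME_{ij}(g)$ given by $x\mapsto xE_{ij}(g)$ is realizable.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $j\ne i$. Expanding along a shortest path from $j$ to $i$, we see that $a_j$ is congruent to some $gp_i+c$ modulo the relations at vertices other than $j$. Now apply \eqref{eq:absorb}.

(ii) Row additions commute with right multiplication by $E_{ij}(g)$. So by (i) we may assume that $a_i=gp_j+b$ with $0\neq b\in\Lambda_+^n$. Add a source $w$ with row $b$, and replace $a_i$ by $gp_j+p_w$. Substitute $gp_j+p_w$ for $p_i$ in all the other rows, including that of $w$. Then $i$ is a source; delete it. With $w$ in the place of $i$, the resulting graph has matrix $I+ME_{ij}(g)$, and the class of $p_i$ is sent to that of $p_w+gp_j$.
\end{proof}

We extend the notion of realizability to matrices with negative coefficients. Call $N\in M_n(\Lambda)$ \emph{good} if it has a rich row. By adding large $\Lambda_+$-multiples of that row to the others, we obtain a matrix $N^+$ with all rows rich and with $\cok N^+=\cok N$. We associate to $N$ the graph $I+N^+$.

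Any two such choices are related by a realizable identity map. For a fixed rich row, they have a common enlargement, to which Lemma \ref{lem:rich}(i) applies. If two rows are rich, we may choose both matrices so that these two rows are unchanged, and again they have a common enlargement. So we may speak of realizable isomorphisms $\cok N\to\cok N'$ for good $N$ and $N'$. If $I+N$ is itself a graph as in Lemma \ref{lem:rich}(i), this agrees with the previous notion.

\begin{lem}\label{lem:good}
Let $N\in M_n(\Lambda)$ have a rich $i$-th row, with $n\ge2$. The following isomorphisms are realizable.
\begin{itemize}
\item[(R)] The identity $\cok N\to\cok E_{jl}(x)N$, for $j\neq i$, $l\neq j$ and $x\in\Lambda$.
\item[(C)] The map $\cok N\to\cok NE_{jl}(x)$ given by $E_{jl}(x)$, for $l\ne j$ and $x\in\Lambda_+$.
\item[(S)] The map $\cok N\to\cok\left(\begin{smallmatrix}N&c\\0&-1\end{smallmatrix}\right)$ induced by $\Lambda^n\subset\Lambda^{n+1}$, for any column $c$ with $0\neq c_i\in\Lambda_+$.
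\end{itemize}
\end{lem}
\begin{proof}
For (R) we may assume that $x\in G$, since the $i$-th row is not changed and realizable maps can be inverted. Then $E_{jl}(x)N^+$ is a choice of $(E_{jl}(x)N)^+$ if $l\neq i$, and Lemma \ref{lem:rich}(i) applies. If $l=i$, any choice of $(E_{jl}(x)N)^+$ is a choice of $N^+$. For (C), observe that $N^+E_{jl}(x)$ is a choice of $(NE_{jl}(x))^+$, and use Lemma \ref{lem:rich}(ii).

For (S), by (R) we may assume that all rows $m_j$ of $N$ are rich and that $c_j=0$ for $j\neq i$. Fix $j\neq i$, and add to the graph $I+N$ a source $w$ with row $m_j$. By \eqref{eq:absorb}, modulo the relations at $j$ and $w$ we have $a_i\equiv a_i+c_im_j\equiv a_i+c_ip_w$. So a row move leads to the graph
\[
I+\begin{pmatrix}N&c\\ m_j&-1\end{pmatrix}.
\]
It satisfies the hypotheses of Lemma \ref{lem:rich}(i). Now subtract the $j$-th row from the last, using (R).
\end{proof}

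\begin{lem}\label{lem:normal}
Every transitive weighted graph has the same $\Delta$ as, and its algebra is graded Morita equivalent to that of, a graph $I+M$ with at least two vertices and with all rows of $M$ rich.
\end{lem}
\begin{proof}
Let $\alpha$ be a closed path of weight $1$ and of minimal positive length. It is not a proper power, since $G$ is torsion free. There is also a closed path of nontrivial weight.

Pass to the graph whose vertices and edges are the paths of lengths $m$ and $m+1$, an edge having the weight of its first letter. Its algebra is graded isomorphic to the original one, by $\gamma\mapsto\gamma\gamma^*$ and $e\gamma\mapsto e\gamma\gamma^*$ for $|\gamma|=m$. The determinant is unchanged, as $\det(I-XY)=\det(I-YX)$. For large $m$ the path $\alpha$ becomes a cycle through a vertex $v$ that some other cycle avoids.

If a vertex $j\ne v$ has no loop, substitute $a_j$ for $p_j$ in all other rows and delete the source $j$. This preserves transitivity, the weights of the paths of first return to $v$, and the existence of a cycle avoiding $v$. So we may assume that every vertex other than $v$ has a loop, and that there is at least one such vertex.

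By repeated row moves, replace $a_v$ by $\sum_\beta\omega(\beta)p_{r(\beta)}$. Here $\beta$ runs over the first returns to $v$ of length at most $N$, and the paths of length $N$ from $v$ that do not return to it. The first returns include one of weight $1$, and by transitivity their weights generate $G$ as a monoid. Because of the loops, for large $N$ every other vertex is the range of some $\beta$. Thus the row of $A-I$ at $v$ becomes rich. Lemma \ref{lem:rich}(i) then makes all the rows rich.
\end{proof}

\begin{thm}\label{thm:suff}
Let $\ell$ be any field, and let $(E,\omega)$ and $(F,\nu)$ be transitive weighted graphs with $\Delta(E,\omega)=\Delta(F,\nu)\neq0$. Then every $\Lambda$-module isomorphism $\xi\colon\gBF(E,\omega)\to\gBF(F,\nu)$ is realizable. If $\xi[1]_E=[1]_F$, then $\xi$ is induced by a graded algebra isomorphism.
\end{thm}
\begin{proof}
Let $s\in\Lambda_+$ be the sum of a finite set of monoid generators of $G$ that includes $1$, and put
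\[
Z=E_{12}(s)E_{21}(s)=\begin{pmatrix}1+s^2&s\\ s&1\end{pmatrix}.
\]
For an arbitrary $N\in M_n(\Lambda)$ and a $2\times n$ matrix $x$ of nonzero elements of $\Lambda_+$, the matrix
\[
\widehat N=\begin{pmatrix}N&0\\ Zx&Z\end{pmatrix}
\]
is good, since its row $n+1$ is rich. The inclusion $\Lambda^n\subset\Lambda^{n+2}$ identifies $\cok N$ with $\cok\widehat N$. By (C), different choices of $x$ give a realizable identity map. By (R) and (C), elementary row and column operations on $N$ induce realizable isomorphisms between the corresponding matrices $\widehat N$. By (S), so does the passage from $N$ to $N\oplus(-1)$.

Suppose that $M$ has size at least two and all its rows are rich. Let $c$ be a matrix with two columns and with nonzero entries in $\Lambda_+$. Both $Z$ and $-I_2$ are products of elementary matrices. Applying in turn (S) twice, (R), (C) and (R), we pass through
\[
M,\quad\begin{pmatrix}M&c\\0&-I_2\end{pmatrix},\quad\begin{pmatrix}M&c\\0&Z\end{pmatrix},\quad\begin{pmatrix}M+cx&c\\ Zx&Z\end{pmatrix},\quad\widehat M.
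\]
In the last step the rich row used is the first row of $(Zx\ \ Z)$. Each step fixes the classes of the original generators. So $\cok M\to\cok\widehat M$ is realizable.

By Lemma \ref{lem:normal}, to prove the first assertion we may assume that our graphs are $I+M$ and $I+M'$, of sizes $n,n'\geq2$, with all rows of $M$ and $M'$ rich. Put $N=M\oplus(-I_{n'})$ and $N'=(-I_n)\oplus M'$. Then $\det N=\det N'\neq0$.

Identify the two cokernels by $\xi$, and let $\pi$ and $\pi'$ be the projections of $\Lambda^n$ and $\Lambda^{n'}$ onto them. Each of $\pi,\pi'$ factors through the other. So both surjections $(\pi,0)$ and $(0,\pi')$ differ from $(\pi,\pi')$ by a block elementary automorphism of $\Lambda^{n+n'}$. This gives a product $V$ of elementary matrices that induces $\xi$, and such that the rows of $NV$ and of $N'$ are bases of the same submodule. Thus $UNV=N'$ for an invertible matrix $U$, and $\det U=1$.

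By the theorem of Bass, Heller and Swan \cite{bhs}, the determinant induces an isomorphism $K_1(\Lambda)\cong\pm G$. Hence $U$ is stably a product of elementary matrices. By the first two paragraphs, $\xi$ is realizable.

For the last assertion, observe that by \eqref{eq:absorb}, for any nonzero $x,x'$ in the monoid \eqref{eq:rel} of $I+M'$ there is a nonzero $z$ with $x=x'+z$. So the nonzero elements form a group. Hence nonzero finitely generated graded projective $L_\nu(F)$-modules are determined by their classes in $\gBF(F,\nu)$. If $\xi[1]_E=[1]_F$, an equivalence realizing $\xi$ therefore sends $L_\omega(E)$ to a module isomorphic to $L_\nu(F)$. Take graded endomorphism algebras.
\end{proof}

\section{A graded classification theorem}\label{sec:classif}

\begin{thm}\label{thm:main}
Assume that $\ell$ has characteristic zero. Let $(E,\omega)$ and $(F,\nu)$ be transitive weighted graphs with $\det(I-A_E)\det(I-A_F)>0$. Then $L_\omega(E)$ and $L_\nu(F)$ are graded Morita equivalent if and only if $\gBF(E,\omega)\cong\gBF(F,\nu)$ and $\Delta(E,\omega)=\Delta(F,\nu)$. They are graded isomorphic if and only if, in addition, the module isomorphism can be chosen to send $[1]_E$ to $[1]_F$.
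\end{thm}
\begin{proof}
The augmentation sends the two weighted determinants to integers that are nonzero and have the same sign. So sufficiency follows from Theorem \ref{thm:suff}. Conversely, a graded Morita equivalence induces an isomorphism of graded Grothendieck groups, which is pointed if the equivalence comes from an algebra isomorphism. By Theorem \ref{thm:nec} we have $\Delta(E,\omega)=\pm\Delta(F,\nu)$, and the augmentation shows that the sign is positive.
\end{proof}

\begin{coro}\label{coro:torsor}
Assume that $\ell$ has characteristic zero, and let $(E,\omega)$ be transitive with $\det(I-A_E)\neq0$. There are a graph $F$ and transitive weights $\nu_g$ on it, for $g\in G$, with the following properties.
\begin{itemize}
\item[(i)] The algebras $L_{\nu_g}(F)$ all have Bowen-Franks module isomorphic to $\gBF(E,\omega)$, and are all isomorphic in the category $kk^h_{G_{\gr}}$ of \cite{ac}, taken with the trivial involution of $\ell$.
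\item[(ii)] Let $(E',\omega')$ be transitive, with $\gBF(E',\omega')\cong\gBF(E,\omega)$ and with $\det(I-A_{E'})$ of the same sign as $\det(I-A_E)$. Then $L_{\omega'}(E')$ is graded Morita equivalent to $L_{\nu_g}(F)$ for exactly one $g\in G$.
\end{itemize}
\end{coro}
\begin{proof}
Let $M$ be as in Lemma \ref{lem:normal}, and let $M_g$ be $M$ with its first row multiplied by $g$. The matrices $I+M_g$ have the same augmentation, so they define weights $\nu_g$ on one graph $F$. These weights are transitive, because the second row of $M_g$ is rich and all entries of $M_g$ are nonzero. We have $\cok M_g=\cok M$ and $\Delta(F,\nu_g)=g\Delta(E,\omega)$.

By \cite[Section 11]{ac}, $L_{\nu_g}(F)$ is a cone of $-M_g^t$ in $kk^h_{G_{\gr}}$. These morphisms differ by automorphisms of their domain, which proves (i). In (ii), both determinants generate the zeroth Fitting ideal of the Bowen-Franks module. So $\Delta(E',\omega')=\pm g\Delta(E,\omega)$ for a unique $g$, and the augmentation shows that the sign is positive. Apply Theorem \ref{thm:main}.
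\end{proof}

\begin{ex}\label{ex:l2}
Let $G=\langle t\rangle$ be infinite cyclic and put $s=t+t^{-1}$. For $m\in\Z$ consider the weights
\[
A_{\omega_m}=\begin{pmatrix}1+s&1+s^2\\ t^m&1+t^ms\end{pmatrix}\qquad\text{on the graph with}\qquad A_E=\begin{pmatrix}3&5\\1&3\end{pmatrix}.
\]
They are transitive, and $\Delta(E,\omega_m)=-t^m$. Thus $\gBF(E,\omega_m)=0$, and all graded $K$-groups of $L_{\omega_m}(E)$ vanish by \cite[Section 11]{ac}. Since $\det(I-A_E)=-1$, the theorem of \cite{alps} recalled in the introduction gives $L(E)\cong L_2$.

By Theorem \ref{thm:nec}, in characteristic zero no two of these gradings of $L_2$ are graded Morita equivalent. In characteristic $p$, those given by $\omega_m$ and $\omega_{m'}$ are inequivalent whenever $m\not\equiv m'\pmod p$. In particular, over every field, $L_{\omega_0}(E)$ and $L_{\omega_1}(E)$ have the same graded $K$-theory and the same underlying graph, but are not graded Morita equivalent.
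\end{ex}

\end{document}
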